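# All-coupling bounds on the effective mass of the one-dimensional polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper and lower bounds, with explicit constants, on the effective mass of the one-dimensional polaron at every coupling $\alpha$. The bounds are exact to first order at weak coupling and grow as $\alpha^4$ at strong coupling. In their sharpest form they involve only the ground-state energy as a function of $\alpha$. The upper bound then reproduces the adiabatic mass $32\alpha^4/15$, while the lower bound has the leading term $2\alpha^4/9$.

## I. Introduction

An electron in a polar crystal drags a cloud of optical phonons and so acquires an effective mass $m^*$. In one dimension, with the bare mass, the phonon frequency and $\hbar$ set to one, the Hamiltonian is

$$H=\tfrac12p^2+\mathcal N-\sqrt\kappa\,[a(r)+a^\dagger(r)],\qquad \kappa=\sqrt2\,\alpha. \tag{1.1}$$

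Here $[a(x),a^\dagger(y)]=\delta(x-y)$ and $\mathcal N$ counts phonons. Eliminating the phonons on the time interval $J=[-T,T]$ leaves the Wiener measure with the weight

$$\exp\Big\{\kappa\int dI\,e^{-|I|}\,\delta(r_I)\Big\},\qquad I=[s,t]\subset J,\quad dI=ds\,dt,\quad r_I=r(t)-r(s). \tag{1.2}$$

Normalized averages are written $\langle\cdot\rangle_T$.

Feynman's method [2] and its optimal Gaussian extension [3] bound the ground-state energy, but they only estimate the mass. Ganbold [1] applied the Gaussian method to (1.2) and added non-Gaussian corrections. The error of the resulting mass is not controlled. The Gaussian value lies above the perturbation series [4] at weak coupling and below the adiabatic value $32\alpha^4/15$ [5] at strong coupling. Later work on this model includes higher perturbative orders and Monte Carlo calculations [6].

Rigorous work on the mass has concentrated on three dimensions. Successive lower bounds [7,8,9] reached $C\alpha^4$, with an unspecified $C$, and the Landau–Pekar limit is now proved there [10]. For ultraviolet-regular models Polzer [11] obtained all-coupling bounds linear in $\alpha$, but the upper one is infinite for (1.1). He also related the mass to the quasi-particle weight [12], which gives an exponentially growing upper bound. We know of no explicit all-coupling bounds of the order $\alpha^4$.

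In the present paper we prove that, for every $\alpha>0$,

$$1+\frac\alpha2+\frac{\alpha^4}{144}\ \le\ m^*\ \le\ 1+\frac\alpha2+\frac{32}{3\sqrt3}\,\alpha^2(\alpha+3)^2. \tag{1.3}$$

This follows from sharper inequalities between the mass and the energy, which are collected in Sec. V.

## II. Polaron Ground-state Properties

At total momentum $k$ the Hamiltonian is $H_k=H_0+kp+k^2/2$, where $-p$ now denotes the phonon momentum. We use three standard facts [13,14].

**(A)** The number $E=\inf\operatorname{spec}H$ is a simple isolated eigenvalue of $H_0$. Its normalized eigenvector $\psi$ has vacuum weight $Z>0$. The lowest eigenvalue $E(k)$ of $H_k$ is analytic in $\alpha$ and in small $k$, and $1/m^*=E''(0)$.

**(B)** Let $T\to\infty$, with $|I|=\tau$ fixed and $I$ receding from both ends of $J$. The Feynman–Kac formula and (A) give

$$\langle e^{ikr_I}\rangle_T\to S(\tau,k)=(\psi,e^{-\tau(H_k-E)}\psi),\qquad \frac{\langle r_J^2\rangle_T}{2T}\to\frac1{m^*},\qquad \langle r_Ir_J\rangle_T\to\frac\tau{m^*}. \tag{2.1}$$

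The limit $R(\tau)$ of $\langle r_I^2\rangle_T$ satisfies $R(\tau)/\tau\to1/m^*$ as $\tau\to\infty$.

**(C)** In the field representation $\psi>0$. The field $\phi_t$ seen from the electron is a reversible Markov process with stationary law $\psi^2$. After division by $\psi$, the operator $e^{-t(H_k-E)}$ acts as $f\mapsto\langle e^{ik(r(t)-r(0))}f(\phi_t)\,|\,\phi_0\rangle$.

Define

$$\varepsilon=-E,\qquad \nu=\alpha\frac{d\varepsilon}{d\alpha},\qquad N=(\psi,\mathcal N\psi),\qquad n=\int_0^\alpha N(\alpha')\frac{d\alpha'}{\alpha'}. \tag{2.2}$$

With bare mass $m_b$ and frequency $\omega$ restored at fixed $\kappa$, scaling gives the energy $\omega E(\alpha m_b^{1/2}\omega^{-3/2})$. Differentiation yields

$$\|p\psi\|^2=\nu,\qquad N=\tfrac32\nu-\varepsilon. \tag{2.3}$$

All quantities in (2.2) are thus fixed by $E(\alpha)$.

Put $G_k=(H_k-E+1)^{-1}$. Commuting an annihilation operator through $H_0$ gives $a_k\psi=\sqrt{\kappa/2\pi}\,G_{-k}\psi$, so

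$$\nu=\kappa\int\frac{dk}{2\pi}(\psi,G_k\psi),\qquad N=\kappa\int\frac{dk}{2\pi}\|G_k\psi\|^2. \tag{2.4}$$

We also need the functions

$$w(\tau)=\kappa e^{-\tau}\int\frac{dk}{2\pi}S(\tau,k),\qquad \varrho(\tau)=\int_0^\alpha w(\tau;\alpha')\frac{d\alpha'}{\alpha'}. \tag{2.5}$$

By the spectral theorem, both belong to the class $\mathcal C$ of functions $f(\tau)=\int_1^\infty e^{-s\tau}\mu(ds)$ with $\mu\ge0$. For such $f$ write $f_j=\int_0^\infty\tau^jf\,d\tau$. The sequence $f_j/j!=\int s^{-j-1}d\mu$ is nonincreasing and log-convex. By (2.4),

$$w_0=\nu,\qquad w_1=N,\qquad \varrho_0=\varepsilon,\qquad \varrho_1=n.$$

In particular $N\le\nu$, that is, $\nu\le2\varepsilon$. The function $\varepsilon(\alpha)$ is convex and vanishes at zero, so $\nu\ge\varepsilon$ and $N\ge\nu/2$. Together with Jensen's inequality and Pekar's product state [5], this gives

$$n\ge\varepsilon/2,\qquad \varepsilon\ge\max(\alpha,\ \alpha^2/3). \tag{2.6}$$

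## III. Gaussian Mixture and Lower Bounds

**i.** Expanding (1.2) represents the path measure as a mixture of Gaussian measures [15]. Each term is a finite set $\xi$ of intervals, with weight

$$\det\big(2\pi|I\cap I'|\big)_{I,I'\in\xi}^{-1/2}\ \prod_{I\in\xi}\kappa e^{-|I|}.$$

Given $\xi$, the path is Brownian, conditioned on $r_I=0$ for all $I\in\xi$. Let $C_\xi(I,I')$ be the conditional covariance of $r_I$ and $r_{I'}$, and let $R_\xi(I)=C_\xi(I,I)$. Then $R_\xi(I)$ is the squared $L^2$ distance from $1_I$ to the span of the indicators of the intervals in $\xi$, and

$$R_{\xi+I}(I_0)=R_\xi(I_0)-C_\xi(I,I_0)^2/R_\xi(I). \tag{3.1}$$

Adding $I$ multiplies the weight by $\lambda(I|\xi)=\kappa e^{-|I|}[2\pi R_\xi(I)]^{-1/2}$, which increases with $\xi$. By the FKG inequality for point processes [16, Cor. 1.2], increasing functions of $\xi$ are therefore positively correlated. This property was exploited for polarons in [9,11].

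Shrinking $J$ amounts to conditioning on a decreasing event. Hence $\langle e^{ikr_I}\rangle_T=\langle e^{-k^2R_\xi(I)/2}\rangle_T$ increases with $T$ to $S$, and $w_T(I)=\langle\lambda(I|\xi)\rangle_T$ increases to $w(|I|)$.

Now multiply the kernel $e^{-|I|}$ by $1+u\chi(I)$, with $\chi\ge0$. For a bounded decreasing function $\Phi(\xi)$ we have, at $u=0$,

$$\begin{aligned}\partial_u\langle\Phi\rangle_T&=\int dI\,\chi\,\big[\langle\lambda(I|\xi)\Phi(\xi+I)\rangle_T-w_T\langle\Phi\rangle_T\big]\\&\le\int dI\,\chi\,w_T\,\langle\Phi(\xi+I)-\Phi(\xi)\rangle_T.\end{aligned} \tag{3.2}$$

The second line is the FKG inequality for $\lambda(I|\cdot)$ and $\Phi(\cdot+I)$.

**ii.** The last expression in (3.2) is the effect of adding an independent Poisson process. Superpose the polaron intervals at coupling $\alpha_1$ and independent Poisson intervals of intensity $\int_{\alpha_1}^\alpha w_T\,d\alpha'/\alpha'$. By (3.2), the mean of $\Phi$ is nonincreasing in $\alpha_1$. Comparing $\alpha_1=\alpha$ with $\alpha_1=0$, we see that $\langle\Phi\rangle_T$ is at most its mean under the Poisson process of intensity $\int_0^\alpha w_T\,d\alpha'/\alpha'$.

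Take $\Phi=R_\xi([0,L])$. Discard the Poisson intervals outside a bounded window, let $T\to\infty$, and then enlarge the window. We obtain

$$R(L)\le\big\langle R_\eta([0,L])\big\rangle, \tag{3.3}$$

where $\eta$ is the stationary Poisson process of intensity $\varrho(|I|)\,dI$.

Poisson comparisons also appear in [7,11], and the present one is in the spirit of [17]. Its advantage is that $\eta$ has $\varepsilon\ge\alpha^2/3$ intervals per unit time.

**iii.** We bound (3.3) by approximating $1_{[0,L]}$ explicitly. Keep only the intervals $I=[s,s+\tau]$ with $0\le s\le L$ and $\tau\le\tau_0$. Here $\varrho$ and $n$ denote the truncated quantities, and $\tau_0\to\infty$ at the end.

Let $\Pi(t)=\int_t^\infty\varrho$ and fix a constant $c_0$. Define recursively in time

$$j=1_{[0,L]}-\sum_Ic(s)1_I,\qquad c(s)=c_0+\tfrac12y(s-),\qquad y(t)=j(t)-1+c_0\int_0^t\Pi.$$

Then $R_\eta([0,L])\le\|j\|^2$. If $\tilde\eta$ is the compensated Poisson measure, then on $[0,L]$

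$$y(t)+\tfrac12(\Pi*y)(t)=-\int c(s)1_I(t)\,d\tilde\eta.$$

Let $q$ vanish for $t<0$ and solve $q+\frac12\Pi*q=1$ for $t\ge0$. Equivalently,

$$q(t)+\tfrac12\int d\tau\,\varrho(\tau)\int_{t-\tau}^tq=1. \tag{3.4}$$

With $g_\tau(t)=q(t)-q(t-\tau)$ we get $y(t)=-\int c(s)g_\tau(t-s)\,d\tilde\eta$.

The coefficient $c(s)$ depends only on intervals that began before $s$. Thus $\langle y\rangle=0$, and the Poisson isometry gives

$$\langle y(t)^2\rangle=\int_0^t\big[c_0^2+\tfrac14\langle y(s)^2\rangle\big]\gamma(t-s)\,ds,\qquad \gamma=\int\varrho\,g_\tau^2\,d\tau. \tag{3.5}$$

We have $q(0)=1$ and $q'=-\frac12\int\varrho g_\tau\,d\tau$, and also $g_\tau^2=2q(t)g_\tau-q(t)^2+q(t-\tau)^2$. Therefore

$$\int_0^t\gamma=2-2q(t)^2-\int d\tau\,\varrho\int_{t-\tau}^tq^2\ \le\ 2-\frac2{1+n/2}.$$

The last step is the Schwarz inequality applied to (3.4). Equation (3.5) now gives $\langle y^2\rangle\le nc_0^2/(1+n/4)$.

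For $\tau_0\le t\le L$ we have $\langle j\rangle=1-c_0n$. The two end regions, each of length $\tau_0$, contribute a bounded amount to $\langle\|j\|^2\rangle$. Dividing (3.3) by $L\to\infty$, we find

$$\frac1{m^*}\le(1-c_0n)^2+\frac{nc_0^2}{1+n/4}.$$

Minimization over $c_0$ yields

$$m^*\ge(1+n/2)^2. \tag{3.6}$$

**iv.** Next we bound $R(\tau)$ by trading Poisson intervals for a retarded oscillator. A different comparison with oscillators was used in [8]. For a weight $\theta(I)\ge0$ put

$$R_{\eta,\theta}(I_0)=\sup_f\Big\{2(1_{I_0},f)-\|f\|^2-\int dI\,\theta(I)(1_I,f)^2\Big\}, \tag{3.7}$$

where $f\in L^2$ is orthogonal to $1_I$ for all $I\in\eta$. Formula (3.1) remains valid, and $\delta R(I_0)/\delta\theta(I)=-C(I,I_0)^2$.

Suppose that $\theta=\theta(|I|)$ lies in $\mathcal C$ and that $\int\tau^2\theta\,d\tau=x^2-1$. In Fourier space the last term of (3.7) has the multiplier

$$\int\frac{2\mu(ds)}{s(s^2+k^2)}\ge\frac{x^2-1}{1+k^2}.$$

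For any $\eta$ and $|I|=\tau$ it follows that

$$R_{\eta,\theta}(I)\le\int\frac{dk}{2\pi}\,\frac{2(1-\cos k\tau)}{k^2}\,\frac{k^2+1}{k^2+x^2}\le\frac1x+\frac\tau{x^2}. \tag{3.8}$$

Define $\theta_u$ and $x_u$ for $0\le u\le1$ by

$$\theta_0=0,\qquad \partial_u\theta_u=\frac{\varrho(\tau)}{1/x_u+\tau/x_u^2},\qquad x_u^2=1+\int\tau^2\theta_u\,d\tau.$$

Each $\theta_u$ lies in $\mathcal C$. Jensen's inequality and $\varrho_3\le3\varrho_2$ give $\partial_ux_u^2\ge\varrho_2/(1/x_u+3/x_u^2)$. Integrating and using $\varrho_2\ge2n^2/\varepsilon$, we obtain $x_1\ge v$, where $v\ge1$ solves

$$v+3\ln v=1+n^2/\varepsilon. \tag{3.9}$$

Inside a bounded window, take Poisson intervals of intensity $(1-u)\varrho$ and the weight $\theta_u$. Outside it, take only the weight $\theta_1$. By (3.1) and (3.8),

$$\partial_u\langle R(I_0)\rangle=\int_{\rm window}dI\,\Big\langle C(I,I_0)^2\Big[\frac\varrho{R(I)}-\partial_u\theta_u\Big]\Big\rangle\ge0.$$

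At $u=1$, (3.8) applies with $x=x_1$. At $u=0$, insert in (3.7) the maximizer for the full process $\eta$ and $\theta=0$. Its oscillator energy is finite, so the part outside the window tends to zero as the window grows. Fatou's lemma and (3.3) give

$$R(\tau)\le\frac1v+\frac\tau{v^2}. \tag{3.10}$$

**v.** Finally, replace the kernel by $e^{-\omega|I|}$. Lowering $\omega$ corresponds to $\chi=|I|$ in (3.2). With $\Phi=R_\xi(J)$, formula (3.1) and the Schwarz inequality give

$$\partial_\omega\langle r_J^2\rangle_T\ge\int dI\,|I|\,w_T\Big\langle\frac{C_\xi(I,J)^2}{R_\xi(I)}\Big\rangle_T\ge\int dI\,|I|\,w_T\,\frac{\langle r_Ir_J\rangle_T^2}{\langle r_I^2\rangle_T}.$$

Divide by $2T$, integrate over a short range of $\omega$, and let $T\to\infty$. By (2.1) and Fatou's lemma, $-\partial_\omega m^*\ge\int\tau^3w/R\,d\tau$. The mass depends only on $\alpha\omega^{-3/2}$, so

$$\alpha\frac{dm^*}{d\alpha}\ \ge\ \frac23\int_0^\infty\frac{\tau^3w(\tau)}{R(\tau)}\,d\tau\ \ge\ \frac{4N^3v^2}{\nu^2(v+4)}. \tag{3.11}$$

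The second step uses (3.10), Jensen's inequality, $w_4\le4w_3$ and $w_3\ge6N^3/\nu^2$.

The mass formula of [1] reads $m_o^*-1=\int\tau^2w/R\,d\tau$, with $w$ and $R$ evaluated in a Gaussian measure. Inequality (3.11) is a counterpart that holds for the exact measure.

## IV. Non-Gaussian Upper Bounds

**i.** Replace $\delta$ in (1.2) by a Gaussian $\delta_\ell$ of variance $\ell$. Let $Y$ be minus the derivative of the logarithmic path density along the shift $r(t)\to r(t)+ut$. Integration by parts gives

$$\langle Yr_J\rangle_T=2T,\qquad \langle Y^2\rangle_T=2T+\kappa\int dI\,|I|^2e^{-|I|}\langle-\delta_\ell''(r_I)\rangle_T.$$

The smoothing adds $\ell$ to the diagonal of the matrix $|I\cap I'|$. It therefore lowers every weight and raises every conditional variance. Consequently $\langle-\delta_\ell''(r_I)\rangle_T$ is at most $\int\frac{dk}{2\pi}k^2S(|I|,k)$ times the ratio of the unsmoothed to the smoothed partition function. This ratio tends to one as $\ell\to0$.

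Applying the Schwarz (Cramér–Rao) inequality to $\langle Yr_J\rangle_T$, and letting $\ell\to0$ and then $T\to\infty$, we obtain

$$m^*\le1+2\kappa\int\frac{dk}{2\pi}\,k^2\,(\psi,G_k^3\psi). \tag{4.1}$$

Put $G=(H_k-E+z)^{-1}$ and $A=z+k^2/2$. Since $(H_k-E+z)\psi=(A+kp)\psi$,

$$\psi=AG\psi+kGp\psi. \tag{4.2}$$

By parity $(\psi,p\psi)=0$. Using (4.2) twice, we get

$$(\psi,G\psi)=A^{-1}+k^2A^{-2}(p\psi,Gp\psi).$$

Differentiate twice in $z$ at $z=1$, and use $G_k^3\le G_k^2\le G_k$. With $x=1/A$,

$$k^2(\psi,G_k^3\psi)\le k^2x^3+4(1-x)^2(1+2x+3x^2)\,(p\psi,G_kp\psi).$$

For $0\le x\le1$ we have $(1-x)^2(1+2x+3x^2)=1-4x^3+3x^4\le1$. The term $k^2x^3$ contributes exactly $\alpha/2$ to (4.1). Hence

$$m^*\le1+\frac\alpha2+8\kappa\,(p\psi,Kp\psi),\qquad K=\int\frac{dk}{2\pi}\,G_k. \tag{4.3}$$

**ii.** We show that

$$\|K\|\le K_0=(\sqrt\varepsilon+\sqrt{1+\varepsilon})/\sqrt2. \tag{4.4}$$

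Let $\Psi(r)$ be a state of the full system, and let $h^2=(\Psi,(H-E)\Psi)$. Since $\nu\le2\varepsilon$, the ratio $\varepsilon/\alpha^2$ is nonincreasing. Scaling then gives $H-\beta p^2/2\ge-\varepsilon/(1-\beta)$ for $0<\beta<1$. Thus

$$\tfrac12\|p\Psi\|^2\le\min_\beta\Big[\frac{h^2}\beta+\frac{\varepsilon\|\Psi\|^2}{1-\beta}\Big]=\big(h+\sqrt\varepsilon\,\|\Psi\|\big)^2.$$

By the one-dimensional Sobolev inequality,

$$\|\Psi(0)\|^2\le\|\Psi\|\,\|p\Psi\|\le\sqrt2\big(\sqrt\varepsilon\,\|\Psi\|^2+h\|\Psi\|\big)\le K_0\big(\|\Psi\|^2+h^2\big).$$

Choose $\Psi$ with momentum components $G_kf$ for $|k|\le\Lambda$, and zero otherwise. Then both $(f,\Psi(0))$ and $\|\Psi\|^2+h^2$ equal $\int_{-\Lambda}^\Lambda\frac{dk}{2\pi}(f,G_kf)$. This number is therefore at most $K_0\|f\|^2$, which proves (4.4).

From (2.3) and (4.3),

$$m^*\le1+\frac\alpha2+8\alpha\nu\big(\sqrt\varepsilon+\sqrt{1+\varepsilon}\big). \tag{4.5}$$

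**iii.** To bound $\nu$, we adapt the Bogomolny completion of the square, familiar from classical solitons. We work in the representation (C), where $p\psi=-ib\psi$ with $b$ real and $\langle b^2\rangle=\nu$.

Let $\sigma$ be an independent exponential time of mean one. Put $X=r(\sigma)-r(0)$ and $b_\sigma=b(\phi_\sigma)$, so that $G_kf=\langle e^{ikX}f(\phi_\sigma)|\phi_0\rangle$.

Let $F_t$ be the distribution function of $r(t+\sigma)$ given $\phi_t$ and $r(t)$. It is almost surely continuous, because $\int|G_k1|^2dk<\infty$ by (2.4). Define

$$W=2F_0(r(0))-1=-\langle\operatorname{sgn}X|\phi_0\rangle,\qquad U=2F_0(r(\sigma))-1.$$

Given $\phi_0$, the variable $U$ is uniform on $[-1,1]$. We claim that every continuous convex function $g$ satisfies

$$\langle g(W)\rangle\le\langle g(U)\rangle=:\bar g. \tag{4.6}$$

Write $\tilde g(x)=g(2x-1)$. Convexity gives

$$\int[\tilde g(F_0)+\tilde g(F_t)]\,d(F_0+F_t)\ge4\bar g.$$

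Each diagonal term equals $\bar g$, and by reversibility the two cross terms have equal means. Hence $\langle\int\tilde g(F_0)\,dF_t\rangle\ge\bar g$. Splitting according to whether $\sigma<t$, the Markov property gives

$$\bar g=\int_0^te^{-s}\langle\tilde g(F_0(r(s)))\rangle\,ds+e^{-t}\Big\langle\int\tilde g(F_0)\,dF_t\Big\rangle.$$

The first term is therefore at most $(1-e^{-t})\bar g$. Letting $t\to0$ proves (4.6).

At $z=1$, identity (4.2) reads

$$G_k1=\frac2{k^2}(1-G_k1)+\frac{2i}kG_kb. \tag{4.7}$$

Symmetric integration over $k$ gives a form of Tanaka's formula:

$$K1=\big\langle\,|X|-b_\sigma\operatorname{sgn}X\ \big|\ \phi_0\big\rangle. \tag{4.8}$$

Since $R_\xi(I)\le|I|$, we have $\langle|X|\rangle\le1/\sqrt2=\alpha/\kappa$. Reversibility gives $\langle b_\sigma\operatorname{sgn}X\rangle=\langle bW\rangle$. Averaging (4.8), we find

$$-\kappa\langle bW\rangle\ge\nu-\alpha.$$

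Next take the scalar product of (4.7) with $G_k1$ and integrate over $k$. The left side gives $N/\kappa$, and the last term gives $-\langle b_\sigma U\rangle$. The remaining term is at most $\langle|X|\rangle$, because $G_k-G_k^2\le1-G_k$. Thus

$$-\kappa\langle b_\sigma U\rangle\ge N-\alpha.$$

Expanding the squares, we arrive at

$$\langle(b+\kappa W)^2\rangle+\kappa^2\big(\tfrac13-\langle W^2\rangle\big)\le\tfrac23\alpha^2+2\alpha-\nu\le\Theta, \tag{4.9}$$

$$\langle(b_\sigma+\kappa U)^2\rangle\le\Theta,\qquad \Theta=\tfrac23\alpha^2+2\alpha+\nu-2N. \tag{4.10}$$

Both terms on the left of (4.9) are nonnegative, the second by (4.6). Hence

$$\nu\le\tfrac23\alpha^2+2\alpha,\qquad \varepsilon\le\tfrac13\alpha^2+2\alpha. \tag{4.11}$$

**iv.** The same inequalities sharpen (4.5). The operator $K$ is symmetric and preserves positivity, so $(W,KW)\le(W^2,K1)$.

In (4.8) write $b_\sigma=-\kappa U+(b_\sigma+\kappa U)$. Since $\operatorname{sgn}X=\operatorname{sgn}(U-W)$ almost surely,

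$$\langle U\operatorname{sgn}X|\phi_0\rangle=\tfrac12(1-W^2).$$

Apply (4.6) to the convex functions $x^4$ and $6x^2-x^4$ on $[-1,1]$. With (4.9), this gives

$$\langle W^4\rangle\le\tfrac15,\qquad \langle W^2-W^4\rangle\le\tfrac2{15}+5\big(\tfrac13-\langle W^2\rangle\big)\le\tfrac2{15}+\frac{5\Theta}{\kappa^2}.$$

Using also (4.10), we obtain

$$(W,KW)\le B=\frac\kappa{15}+\frac1{\sqrt2}+\sqrt{\frac\Theta5}+\frac{5\Theta}{2\kappa}.$$

Finally, split $b=-\kappa W+(b+\kappa W)$ in (4.3) and use the triangle inequality for the form $K$. By (4.4) and (4.9),

$$m^*\le1+\frac\alpha2+8\kappa\Big(\kappa\sqrt B+\sqrt{K_0\Theta}\Big)^2. \tag{4.12}$$

## V. Exact Results

We collect what has been proved.

**Theorem.** *For every $\alpha>0$, in the notation (2.2),*

$$\Big(1+\frac\varepsilon4\Big)^2\le\Big(1+\frac n2\Big)^2\le m^*\le1+\frac\alpha2+8\alpha\nu\big(\sqrt\varepsilon+\sqrt{1+\varepsilon}\big). \tag{5.1}$$

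*The displacement bound (3.10), the differential inequality (3.11) and the upper bound (4.12) also hold for every $\alpha>0$.*

The closed form (1.3) follows from (5.1), (2.6) and (4.11). For its upper half we use $\sqrt\varepsilon+\sqrt{1+\varepsilon}\le2\sqrt{\varepsilon+1/2}\le2(\alpha+3)/\sqrt3$.

*Weak-coupling bounds*

All the mass bounds in (5.1) and (4.12) equal $1+\alpha/2+O(\alpha^2)$.

The quasi-particle weight provides a useful supplement. The number $Z$ is the limiting probability that no interval covers a given time. Jensen's inequality and the Poisson comparison of Sec. III.ii give

$$e^{-N}\le Z\le e^{-n}.$$

Moreover, $R_\xi(J)$ is at least the uncovered length, which gives the known inequality $1/m^*\ge Z$ [12]. Thus

$$(1+n/2)^2\le m^*\le e^N. \tag{5.2}$$

Insert the series $\varepsilon=\alpha+(3/\sqrt8-1)\alpha^2+\dots$ [4]. The $\alpha^2$ coefficients of the two sides of (5.2) are then $0.123$ and $0.246$. The exact coefficient is $0.192$.

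*Strong-coupling bounds*

By (2.6) and (4.11), $\varepsilon=\alpha^2/3+O(\alpha)$. The same expansion holds for $n=\frac32\varepsilon-\int_0^\alpha\varepsilon\,d\alpha'/\alpha'$ and for $v$. Difference quotients of the convex function $\varepsilon$, with step $\sqrt\alpha$, show that $\nu$ and $N$ both equal $\frac23\alpha^2+O(\alpha^{3/2})$. Hence $\Theta=O(\alpha^{3/2})$.

Integrating (3.11) and evaluating (4.12), we obtain

$$\frac29\,\alpha^4\big(1-O(\alpha^{-1/2})\big)\le m^*\le\frac{32}{15}\,\alpha^4\big(1+O(\alpha^{-1/4})\big). \tag{5.3}$$

The single bound (4.12) therefore reproduces both the first-order perturbative mass and the adiabatic mass.

*Intermediate-coupling bounds*

Any variational upper bound on $E$, such as the Gaussian one of [1], can be inserted in the first member of (5.1). It then becomes a rigorous lower bound on the mass.

The window is wide in this range. At $\alpha=4$, formula (1.3) gives $4.7<m^*<4.9\times10^3$, whereas the estimate of [1] is $296$. The bounds do not replace numerical work there.

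In conclusion, we have enclosed the mass of the one-dimensional polaron between explicit functions that have the correct order at every coupling. The upper bound (4.12) matches the known weak- and strong-coupling values. The lower bound is exact to first order at weak coupling, but it falls short of the adiabatic constant by a factor of $9.6$, and we have not closed this gap.

## References

1. G. Ganbold, *Quasi-particle characteristics of the one-dimensional polaron*, arXiv:cond-mat/9910327.
2. R. P. Feynman, Phys. Rev. **97**, 660 (1955).
3. J. Adamowski, B. Gerlach and H. Leschke, in *Functional Integration: Theory and Applications* (Plenum, 1980); M. Saitoh, J. Phys. Soc. Jpn. **49**, 878 (1980).
4. F. M. Peeters and M. A. Smondyrev, Phys. Rev. B **43**, 4920 (1991).
5. E. P. Gross, Ann. Phys. (N.Y.) **99**, 1 (1976).
6. P. A. Khomyakov, arXiv:cond-mat/0102040; J. Taylor et al., arXiv:2506.02440.
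7. V. Betz and S. Polzer, arXiv:2201.06445.
8. M. Sellke, arXiv:2212.14023.
9. R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan, arXiv:2307.13058.
10. M. Brooks and R. Seiringer, arXiv:2211.03353; M. Brooks, arXiv:2409.08835.
11. S. Polzer, *Stochastic ordering in regular polaron models*, arXiv:2612.31571.
12. S. Polzer, *Lower bound on the energy-momentum relation of the polaron*, arXiv:2607.05286.
13. B. Gerlach and H. Löwen, Rev. Mod. Phys. **63**, 63 (1991).
14. H. Spohn, Ann. Phys. (N.Y.) **175**, 278 (1987); V. Betz and H. Spohn, Probab. Theory Relat. Fields **131**, 459 (2005); W. Dybalski and H. Spohn, arXiv:1908.03432.
15. C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. **73**, 350 (2020).
16. H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).
17. T. M. Liggett and J. E. Steif, Ann. Inst. H. Poincaré Probab. Stat. **42**, 223 (2006).
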